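\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bff}{\boldsymbol}
\newcommand{\bb}{\mathbb}
\newcommand{\bu}{\bff{u}}
\newcommand{\bv}{\bff{v}}
\newcommand{\bw}{\bff{w}}
\newcommand{\bg}{\bff{g}}
\newcommand{\bn}{\bff{n}}
\newcommand{\bphi}{\bff{\phi}}
\newcommand{\bmu}{\bff{\mu}}
\newcommand{\X}{\bb{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
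\newcommand{\norm}[2]{\left\|{#1}\right\|_{#2}}
\newcommand{\inpro}[2]{\left\langle#1,#2\right\rangle}

\begin{document}

\title[Global well-posedness of the LLBar equation]{A short proof of global well-posedness for the Landau--Lifshitz--Baryakhtar equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Landau--Lifshitz--Baryakhtar (LLBar) equation is a fourth-order model for the magnetisation of a ferromagnet. Soenjaya and Tran established its global solvability on bounded domains of dimension at most three, for initial data in $H^r$ with $r=0,1,2,3$. We give a short proof of their theorem, in which existence, uniqueness, regularity and stability all come from two energy inequalities and one estimate for the difference of two solutions. No Galerkin scheme or compactness argument is needed. For $L^2$ data in three dimensions, the proof gives uniqueness and continuous dependence without the integrability assumption of the original theorem. We also show that in this one case the dependence can fail to be Lipschitz on bounded sets.
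\end{abstract}
\maketitle

\section{Introduction}

At elevated temperatures the magnetisation of a ferromagnet changes in length as well as in direction. The Landau--Lifshitz--Baryakhtar (LLBar) equation \cite{Bar84} describes this regime by adding longitudinal relaxation and exchange damping to the precession of the spins. For a body $\Omega\subset\bb{R}^d$, $d\in\{1,2,3\}$, with outward unit normal $\bn$, the exchange-dominated model for $\bu:[0,T]\times\Omega\to\bb{R}^3$ is
\begin{subequations}\label{llbar}
\begin{alignat}{2}
&\partial_t\bu-\beta_1\Delta\bu+\beta_2\Delta^2\bu
=\beta_3(1-|\bu|^2)\bu-\beta_4\bu\times\Delta\bu+\beta_5\Delta(|\bu|^2\bu)
&\ \ &\text{in }(0,T)\times\Omega,\label{llbar a}\\
&\bu(0,\cdot)=\bu_0&&\text{in }\Omega,\\
&\partial_{\bn}\bu=\partial_{\bn}\Delta\bu=\bff{0}&&\text{on }(0,T)\times\partial\Omega,\label{llbar c}
\end{alignat}
\end{subequations}
where $\beta_1\in\bb{R}$ and $\beta_2,\dots,\beta_5>0$.

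The basic well-posedness theorem for \eqref{llbar}, covering data in $\bb{H}^r$ for $r=0,1,2,3$, is due to Soenjaya and Tran \cite[Theorem 2.2]{ST}. Their proof uses eight a priori estimates for a Faedo--Galerkin scheme, the Aubin--Lions lemma, a separate stability computation for each $r$, and a further estimate to continue the solution when $d=3$. Goldys, Soenjaya and Tran \cite{GST1,GST2} applied the Galerkin method to stochastic and more general deterministic models. In \cite{GST1} the $\bb{H}^1$ bound is drawn from the energy structure of the equation. Problems on the whole space are studied in \cite{LX,XL}.

The work closest to ours in method is that of Butori, Evangelopoulos-Ntemiris, Marino and Orteu-Capdevila \cite{BEMO} on the stochastic equation. They avoid Galerkin approximation by using an abstract local well-posedness theorem and blow-up criteria of Agresti and Veraar. They treat $r=0$ (for $d\le2$), $r=1$ and $r=2$ in three separate variational settings, and also data in critical Besov spaces. Their statements include neither $r=3$ nor the supercritical case $(r,d)=(0,3)$. In the latter case, uniqueness is conditional in \cite{ST}. For the stochastic equation it is left open in \cite{XZL} and is listed as open in \cite{BEMO}.

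Our proof is organised around a single inequality for the difference of two solutions (Proposition~\ref{pro:diff}), valid at each Sobolev level $r=-1,0,1,2,3$. It replaces three parts of the earlier arguments.
\begin{enumerate}[(i)]
\item \emph{Higher-order a priori estimates.} For $r=2,3$, the Gronwall weight at level $r$ is controlled by the solution norms at level $r-1$. Comparing a solution with zero therefore gives all the higher bounds, one after another.
\item \emph{Compactness.} Solutions with approximating data form a Cauchy sequence. No uniform bounds on time derivatives and no subsequences are needed.
\item \emph{Local theory for rough data.} Solutions have to be constructed only for $r\ge2$. There $H^r$ is an algebra, and Picard iteration works as it does for an ordinary differential equation.
\end{enumerate}
Besides elementary functional analysis, we quote only elliptic regularity and standard inequalities in Sobolev spaces.

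Several ingredients are borrowed. The energy inequalities of Proposition~\ref{pro:energy} are in substance those of \cite[Propositions 3.6 and 4.2]{ST} and \cite{GST1}. Treating \eqref{llbar} as a semilinear equation with a locally Lipschitz nonlinearity is standard, and is done in \cite{BEMO}. Measuring differences in $H^{-1}$, where the cubic term is monotone, is a classical device for the Cahn--Hilliard equation; see for example \cite[Section 3]{EKZ}. We observe that the precession term is compatible with it. Strong continuity at $t=0$ is obtained from an energy inequality, as in Leray's theory of the Navier--Stokes equations.

Section~\ref{sec:form} fixes the notation and states the results. The proof of well-posedness occupies Sections~\ref{sec:est} and~\ref{sec:proof}. Section~\ref{sec:sharp}, which that proof does not use, shows that the Lipschitz estimate cannot be extended to $(r,d)=(0,3)$. The quoted facts are stated in the appendix.

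\section{Formulation of the main results}\label{sec:form}

\subsection{Notation}
We write $\bb{L}^p=L^p(\Omega;\bb{R}^3)$ and $\bb{H}^k=H^k(\Omega;\bb{R}^3)$. The domain $\Omega$ is always bounded and of class $C^{1,1}$, and it is of class $C^{2,1}$ in every statement with $r=3$. The cross product of a vector with a gradient is taken column by column.

Let $\kappa=\beta_3/\beta_5$, and let $A=\kappa-\Delta$ with the Neumann boundary condition. Fix an orthonormal basis $\{\bff{e}_j\}$ of $\bb{L}^2$ with $A\bff{e}_j=\lambda_j\bff{e}_j$, so that $\lambda_j\ge\kappa>0$. For $k\in\bb{Z}$, let $\X^k$ be the Hilbert space of formal series $\bv=\sum_jv_j\bff{e}_j$ with
\[
\norm{\bv}{k}^2:=\sum_j\lambda_j^kv_j^2<\infty .
\]
The $\bb{L}^2$ scalar product extends to the pairing $\inpro{\bv}{\bw}=\sum_jv_jw_j$, and
\begin{equation}\label{equ:scale}
\norm{A\bv}{k}=\norm{\bv}{k+2},\qquad
\sum_j|v_jw_j|\le\norm{\bv}{-k}\norm{\bw}{k},\qquad
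\norm{\bv}{k}^2\le\norm{\bv}{k-1}\norm{\bv}{k+1}.
\end{equation}
We have $\X^0=\bb{L}^2$, $\X^1=\bb{H}^1$ and $\X^{k+2}=A^{-1}\X^k$. By Theorem~\ref{the:ell}, if $\partial\Omega$ is $C^{r+1,1}$ and $0\le k\le r+2$, then $\X^k\subset\bb{H}^k$ and the two norms are equivalent on $\X^k$. In particular,
\[
\X^k=\{\bv\in\bb{H}^k:\partial_{\bn}\bv=\bff{0}\}\qquad\text{for $k=2,3$, when $\partial\Omega$ is $C^{k-1,1}$.}
\]
Solutions will be sought in the Banach spaces
\[
\Z^r:=C([0,T];\X^r)\cap L^2(0,T;\X^{r+2}).
\]
Constants $C$, and those implied by $\lesssim$, depend only on $\Omega$ and $\beta_1,\dots,\beta_5$ unless another dependence is indicated.

\subsection{Main results}
We use the notion of solution of \cite{ST}, with the Neumann condition written out.

\begin{definition}\label{def:sol}
A \emph{weak solution} of \eqref{llbar} is a function $\bu\in\Z^0$ such that
\begin{align*}
&\inpro{\bu(t)-\bu_0}{\bphi}
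+\int_0^t\big(\beta_1\inpro{\nabla\bu}{\nabla\bphi}+\beta_2\inpro{\Delta\bu}{\Delta\bphi}\big)\ds\\
&\qquad=\int_0^t\big(\beta_3\inpro{(1-|\bu|^2)\bu}{\bphi}
+\beta_4\inpro{\bu\times\nabla\bu}{\nabla\bphi}
-\beta_5\inpro{\nabla(|\bu|^2\bu)}{\nabla\bphi}\big)\ds
\end{align*}
for all $\bphi\in\X^2$ and $t\in[0,T]$. It is a \emph{strong solution} if, in addition, it lies in $C([0,T];\bb{H}^2)\cap L^2(0,T;\bb{H}^4)$ and satisfies \eqref{llbar} almost everywhere.
\end{definition}

\begin{theorem}\label{the:main}
Let $d\in\{1,2,3\}$, $r\in\{0,1,2,3\}$ and $T>0$, and let $\Omega\subset\bb{R}^d$ be a bounded domain of class $C^{r+1,1}$.
\begin{enumerate}[(i)]
\item For every $\bu_0\in\X^r$, problem \eqref{llbar} has exactly one weak solution. It satisfies
\[
\bu\in C([0,T];\bb{H}^r)\cap L^2(0,T;\bb{H}^{r+2}),
\]
and it is a strong solution if $r\ge2$.
\item Weak solutions $\bu$ and $\bv$ with data $\bu_0$ and $\bv_0$ satisfy
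\begin{equation}\label{equ:L2}
\norm{\bu(t)-\bv(t)}{\bb{L}^2}^2\le\norm{\bu_0-\bv_0}{\bb{L}^2}^2
\exp\Big(C\int_0^t\big(1+\norm{\bu}{\bb{L}^\infty}^4+\norm{\bv}{\bb{L}^\infty}^4\big)\ds\Big)
\end{equation}
whenever the integral is finite.
\item The map $\bu_0\mapsto\bu$ is continuous from $\X^r$ to $C([0,T];\bb{H}^r)$. If $(r,d)\ne(0,3)$ and $\norm{\bu_0}{r},\norm{\bv_0}{r}\le R$, then
\begin{equation}\label{equ:Lip}
\sup_{0\le t\le T}\norm{\bu(t)-\bv(t)}{\bb{H}^r}\le C(T,R)\norm{\bu_0-\bv_0}{\bb{H}^r}.
\end{equation}
\end{enumerate}
\end{theorem}

The exception made for \eqref{equ:Lip} is necessary.

\begin{theorem}\label{the:sharp}
Let $\Omega$ be the unit ball of $\bb{R}^3$, let $r=0$, and let $T,R>0$. There is no constant $C(T,R)$ for which \eqref{equ:Lip} holds for all data in $C_c^\infty(\Omega;\bb{R}^3)$ of $\bb{L}^2$ norm at most $R$.
\end{theorem}

\begin{remark}
The wording of Theorem~\ref{the:main} differs from that of \cite[Theorem 2.2]{ST} in three respects.
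\begin{enumerate}[(i)]
\item The Neumann condition is explicit here. In \cite{ST} it is implicit: $\Delta$ is the Neumann Laplacian, and both data and test functions are approximated by its eigenfunctions. For $r\ge2$, the condition $\partial_{\bn}\bu_0=\bff{0}$ is forced by \eqref{llbar c} and continuity in $\bb{H}^2$.
\item We display the constant in the exponent of \eqref{equ:L2} and the dependence on $R$ in \eqref{equ:Lip}. Both arise in the Gronwall arguments of \cite{ST} but are suppressed in the notation there. The statement in \cite{ST} does not exclude $(r,d)=(0,3)$ from \eqref{equ:Lip}, although its proof gives only \eqref{equ:L2} in that case. Theorem~\ref{the:sharp} shows that it has to be excluded. The continuous dependence asserted in \cite{ST} is nevertheless true, by part (iii).
\item Uniqueness is proved without the assumption $\bu\in L^4(0,T;\bb{L}^\infty)$.
\end{enumerate}
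\end{remark}

\section{A priori estimates and Picard iteration}\label{sec:est}

Put $f(\bu)=|\bu|^2\bu$. By the choice of $\kappa$, the two cubic terms in \eqref{llbar a} add up to $-\beta_5Af(\bu)$. Since $-\bu\times\Delta\bu=\bu\times A\bu$, the equation reads
\[
\partial_t\bu+\beta_2A^2\bu+\beta_5Af(\bu)=(2\kappa\beta_2-\beta_1)A\bu+(\beta_3+\kappa\beta_1-\kappa^2\beta_2)\bu+\beta_4\bu\times A\bu .
\]
The substitution $\bu(t)=(\beta_2/\beta_5)^{1/2}\tilde{\bu}(\beta_2t)$ affects only the constants in our theorems. Dropping the tilde, we arrive at
\begin{equation}\label{equ:abs}
\partial_t\bu+A^2\bu=N(\bu):=-Af(\bu)+G(\bu),\qquad G(\bu):=L\bu+\gamma\,\bu\times A\bu,
\end{equation}
where $L=aA+b$ and $a,b,\gamma$ are real constants.

For $\bu\in\X^2$ and $\bphi\in\X^1$, Green's formula gives
\begin{equation}\label{equ:green}
\inpro{\bu\times A\bu}{\bphi}=\inpro{\bu\times\nabla\bu}{\nabla\bphi}.
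\end{equation}
Since $\X^2\subset\bb{L}^\infty$, we also have
\begin{equation}\label{equ:L1}
f(\bu),\,G(\bu)\in L^1(0,T;\bb{L}^2)\qquad\text{for every }\bu\in\Z^0.
\end{equation}
The span of $\{\bff{e}_j\}$ is dense in $\X^2$. Hence $\bu\in\Z^0$ is a weak solution if and only if $\bu(0)=\bu_0$ and \eqref{equ:abs} holds coefficient by coefficient, with each $u_j$ absolutely continuous. All evolution equations below are understood in this sense.

We need one lemma for each side of \eqref{equ:abs}.

\begin{lemma}\label{lem:lin}
If $\bw_0\in\X^r$ and $\bg\in L^2(0,T;\X^{r-2})$, then the solution of $\partial_t\bw+A^2\bw=\bg$, $\bw(0)=\bw_0$, lies in $\Z^r$, and
\[
\norm{\bw(t)}{r}^2\le\norm{\bw_0}{r}^2+\int_0^t\norm{\bg}{r-2}^2\ds .
\]
\end{lemma}

\begin{proof}
The solution of the scalar equation $w_j'+\lambda_j^2w_j=g_j$ satisfies
\begin{equation}\label{equ:mode}
\lambda_j^rw_j(t)^2+2\int_0^t\lambda_j^{r+2}w_j^2\ds=\lambda_j^rw_j(0)^2+2\int_0^t\lambda_j^rg_jw_j\ds .
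\end{equation}
Since $2\lambda_j^rg_jw_j\le\lambda_j^{r+2}w_j^2+\lambda_j^{r-2}g_j^2$, it follows that
\[
\lambda_j^rw_j(t)^2+\int_0^t\lambda_j^{r+2}w_j^2\ds\le\lambda_j^rw_j(0)^2+\int_0^t\lambda_j^{r-2}g_j^2\ds .
\]
The right-hand side at $t=T$ is summable in $j$. Thus $\sum_jw_j\bff{e}_j$ converges in $\Z^r$ and obeys the stated bound.
\end{proof}

Given two functions $\bu$ and $\bv$, we write from now on
\[
\bw=\bu-\bv,\qquad m_k=1+\norm{\bu}{k}+\norm{\bv}{k},\qquad m_\infty=1+\norm{\bu}{\bb{L}^\infty}+\norm{\bv}{\bb{L}^\infty},
\]
and we define the weights
\[
K_{-1}=m_2,\qquad K_0=m_\infty^2,\qquad K_1=m_1m_2,\qquad K_2=m_2^2,\qquad K_3=m_3^2 .
\]
Agmon's inequalities \eqref{equ:agmon} and the last inequality in \eqref{equ:scale} give
\begin{equation}\label{equ:K}
K_0\lesssim K_1,\qquad K_0\lesssim m_0m_2\ \text{ if }d\le2,\qquad K_r\le m_{r-1}m_{r+1}\ \text{ if }r=2,3 .
\end{equation}

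\begin{lemma}\label{lem:non}
Let $-1\le r\le3$ and $\bu,\bv\in\X^{\max(r,2)}$. Then
\begin{alignat}{2}
\norm{f(\bu)-f(\bv)}{r}&\lesssim K_r\norm{\bw}{r}&&\text{if }r\ge0,\label{equ:f}\\
\norm{G(\bu)-G(\bv)}{r-2}&\lesssim m_{\max(r,2)}\norm{\bw}{r}&&\text{if }r\ge1,\label{equ:G}\\
\norm{N(\bu)-N(\bv)}{r-2}&\lesssim K_r\norm{\bw}{r}&&\text{if }r\ge1,\label{equ:N}\\
\inpro{N(\bu)-N(\bv)}{A^r\bw}&\le CK_r\norm{\bw}{r}\norm{\bw}{r+2}&\qquad&\text{if }\bw\in\X^{r+2}.\label{equ:key}
\end{alignat}
\end{lemma}

\begin{proof}
We have $f(\bu)-f(\bv)=|\bu|^2\bw+((\bu+\bv)\cdot\bw)\bv$, which gives \eqref{equ:f} for $r=0$. It also gives \eqref{equ:f} for $r=2,3$, because $H^r$ is an algebra and $f$ preserves the Neumann condition: $\partial_{\bn}f(\bu)=Df(\bu)\partial_{\bn}\bu=\bff{0}$. For $r=1$, note that
\[
|\nabla(f(\bu)-f(\bv))|\lesssim m_\infty^2|\nabla\bw|+(|\bu|+|\bv|)\,(|\nabla\bu|+|\nabla\bv|)\,|\bw| .
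\]
Now use $K_0\lesssim K_1$, and estimate each of the last three factors in $L^6$.

In \eqref{equ:G} the linear part satisfies $\norm{L\bw}{r-2}\lesssim\norm{\bw}{r}$, so it remains to estimate
\[
\bff{q}:=\bu\times A\bu-\bv\times A\bv=\bw\times A\bu+\bv\times A\bw .
\]
Multiplication by an $H^2$ function is bounded on $L^2$ and on $H^1$. Hence, for $r=2,3$, we have $\norm{\bff{q}}{r-2}\lesssim\norm{\bw}{2}\norm{\bu}{r}+\norm{\bv}{2}\norm{\bw}{r}\lesssim m_r\norm{\bw}{r}$. For $r=1$, identity \eqref{equ:green} gives
\[
\norm{\bff{q}}{-1}\le\norm{\bw\times\nabla\bu+\bv\times\nabla\bw}{\bb{L}^2}
\le\norm{\bw}{\bb{L}^6}\norm{\nabla\bu}{\bb{L}^3}+\norm{\bv}{\bb{L}^\infty}\norm{\nabla\bw}{\bb{L}^2}
\lesssim m_2\norm{\bw}{1}.
\]

Adding \eqref{equ:f} and \eqref{equ:G} proves \eqref{equ:N}, and hence \eqref{equ:key} for $r\ge1$. For $r=0$, inequality \eqref{equ:key} follows from \eqref{equ:f}, from $\norm{L\bw}{0}\lesssim\norm{\bw}{2}$, and from
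\[
|\inpro{\bff{q}}{\bw}|=|\inpro{\bv\times A\bw}{\bw}|\le m_\infty\norm{\bw}{2}\norm{\bw}{0}.
\]
Finally let $r=-1$. The cubic term contributes $-\inpro{f(\bu)-f(\bv)}{\bw}$. This is nonpositive, since $f$ is the gradient of the convex function $|\cdot|^4/4$. The remaining term is at most $\norm{G(\bu)-G(\bv)}{-1}\norm{\bw}{-1}\lesssim m_2\norm{\bw}{1}\norm{\bw}{-1}$, by \eqref{equ:G} with $r=1$.
\end{proof}

\begin{proposition}\label{pro:diff}
Let $-1\le r\le3$, and let $\bu,\bv\in\Z^r$ be weak solutions with $K_r\in L^2(0,t)$. Then
\begin{equation}\label{equ:diff}
\norm{\bw(t)}{r}^2+\int_0^t\norm{\bw}{r+2}^2\ds\le\norm{\bw(0)}{r}^2\exp\Big(C\int_0^tK_r^2\ds\Big).
\end{equation}
\end{proposition}

\begin{proof}
Identity \eqref{equ:mode} holds with $\bg=N(\bu)-N(\bv)$. We may sum it over $j$ under the integral sign, because $\sum_j\lambda_j^r|g_jw_j|$ is at most
\[
\begin{cases}
\norm{\bg}{-2}\norm{\bw}{0}&\text{if }r=-1,\\
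\norm{f(\bu)-f(\bv)}{0}\norm{\bw}{2}+\norm{G(\bu)-G(\bv)}{0}\norm{\bw}{0}&\text{if }r=0,\\
\norm{\bg}{r-2}\norm{\bw}{r+2}&\text{if }r\ge1,
\end{cases}
\]
and these functions are integrable on $(0,t)$ by \eqref{equ:L1}, \eqref{equ:f} and \eqref{equ:N}. By \eqref{equ:key},
\[
2\inpro{\bg}{A^r\bw}\le\norm{\bw}{r+2}^2+CK_r^2\norm{\bw}{r}^2 ,
\]
and Gronwall's inequality gives \eqref{equ:diff}.
\end{proof}

The next proposition provides the first bounds on the weights.

\begin{proposition}\label{pro:energy}
Let $\bu\in\Z^2$ be a weak solution and let $0<t\le T$. Then $\inpro{Af(\bu)}{\bu}\ge\kappa\norm{\bu}{\bb{L}^4}^4$, and
\begin{gather}
\norm{\bu(t)}{0}^2+\int_0^t\big(\norm{\bu}{2}^2+2\inpro{Af(\bu)}{\bu}\big)\ds\le e^{Ct}\norm{\bu_0}{0}^2,\label{equ:E0}\\
\norm{\bu(t)}{1}^2\le C(T)\min\big\{\norm{\bu_0}{1}^2+\norm{\bu_0}{1}^4,\ t^{-1}\norm{\bu_0}{0}^2\big\}.\label{equ:E1}
\end{gather}
\end{proposition}

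\begin{proof}
By \eqref{equ:N} with $r=2$, all terms of \eqref{equ:abs} lie in $L^2(0,T;\bb{L}^2)$. Since $Df$ is positive semidefinite,
\begin{equation}\label{equ:pos}
\inpro{Af(\bu)}{\bu}=\kappa\norm{\bu}{\bb{L}^4}^4+\inpro{Df(\bu)\nabla\bu}{\nabla\bu}\ge\kappa\norm{\bu}{\bb{L}^4}^4 .
\end{equation}
Test \eqref{equ:abs} with $2\bu$. As $2\inpro{G(\bu)}{\bu}=2\inpro{L\bu}{\bu}\le\norm{\bu}{2}^2+C\norm{\bu}{0}^2$, Gronwall's inequality gives \eqref{equ:E0}.

Next put
\[
E=\tfrac12\norm{\bu}{1}^2+\tfrac14\norm{\bu}{\bb{L}^4}^4,\qquad \bmu=A\bu+f(\bu)\in\Z^0 .
\]
By convexity, $E(t)-E(s)$ lies between $\inpro{\bmu(s)}{\bu(t)-\bu(s)}$ and $\inpro{\bmu(t)}{\bu(t)-\bu(s)}$. So $E$ is absolutely continuous and $E'=\inpro{\bmu}{\partial_t\bu}$. Equation \eqref{equ:abs} says that $\partial_t\bu=-A\bmu+G(\bu)$, and $\bu\times A\bu$ is pointwise orthogonal to $\bmu$. Therefore
\[
E'=-\norm{\bmu}{1}^2+\inpro{L\bu}{\bmu}\le\tfrac14\norm{L\bu}{-1}^2\le CE ,
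\]
and $E(t)\le e^{CT}E(s)$ for $0\le s\le t$. Taking $s=0$ gives the first bound in \eqref{equ:E1}. Averaging over $s\in(0,t)$ and using \eqref{equ:E0} and \eqref{equ:pos} gives the second.
\end{proof}

\begin{corollary}\label{cor:smooth}
Let $r\in\{2,3\}$ and $\bu_0\in\X^r$. Then \eqref{llbar} has a weak solution $\bu\in\Z^r$. Moreover,
\begin{equation}\label{equ:bound}
\norm{\bu}{\Z^k}\le C(T,R)\qquad\text{if }0\le k\le r\text{ and }\norm{\bu_0}{k}\le R .
\end{equation}
\end{corollary}

\begin{proof}
We first prove \eqref{equ:bound} for any solution of class $\Z^r$ on an interval $[0,T']\subset[0,T]$, with constants independent of $T'$. The case $k=0$ is \eqref{equ:E0}. For $k\ge1$ we apply \eqref{equ:diff} with $\bv=\bff{0}$, so it suffices to bound $K_k$ in $L^2(0,T')$. For $K_1=m_1m_2$ this is done by \eqref{equ:E0} and \eqref{equ:E1}. For $k=2,3$ we have $K_k\le m_{k-1}m_{k+1}$, so it follows from \eqref{equ:bound} at level $k-1$.

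Now suppose that $\norm{\bu_0}{r}\le M$. For $\bv$ in the closed ball of radius $2M$ in $C([0,\tau];\X^r)$, let $\Gamma\bv$ be the solution of $\partial_t\bu+A^2\bu=N(\bv)$, $\bu(0)=\bu_0$. By Lemma~\ref{lem:lin} and \eqref{equ:N}, the map $\Gamma$ has Lipschitz constant at most $C(1+M)^2\tau^{1/2}$ on this ball, and $\Gamma\bff{0}$ has norm at most $M$. Choose $\tau=\tau(M)$ so that this constant is at most $1/2$. Then $\Gamma$ is a contraction of the ball into itself, and its fixed point is a solution of class $\Z^r$ on $[0,\tau]$. By \eqref{equ:bound}, one value of $M$ serves for every restart, so finitely many steps reach $T$.
\end{proof}

\section{Proof of Theorem \ref{the:main}}\label{sec:proof}

\noindent\underline{Proof of uniqueness and of \eqref{equ:L2}}:
For any two weak solutions, $K_{-1}=m_2$ lies in $L^2(0,T)$ by Definition~\ref{def:sol}. Hence \eqref{equ:diff} with $r=-1$ gives uniqueness. With $r=0$ it gives \eqref{equ:L2}.

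\medskip
\noindent\underline{Proof of existence}:
We construct a solution $\bu\in\Z^r$ with $\norm{\bu}{\Z^r}\le C(T,R)$ whenever $\norm{\bu_0}{r}\le R$. This gives the regularity in (i), since $\X^k\subset\bb{H}^k$ for $0\le k\le r+2$.

For $r=2,3$ we use Corollary~\ref{cor:smooth}. The solution is strong, because \eqref{equ:abs} holds in $L^2(0,T;\bb{L}^2)$ and the elements of $\X^4$ satisfy both conditions in \eqref{llbar c}.

For $r=0,1$, take any $\bu_{0n}\in\X^2$ with $\bu_{0n}\to\bu_0$ in $\X^r$, and let $\bu_n\in\Z^2$ be the corresponding solutions. They are bounded in $\Z^r$ by \eqref{equ:bound}.

\smallskip
\underline{Case 1: $(r,d)\ne(0,3)$}. The weight $K_r$ of the pair $(\bu_n,\bu_l)$ is bounded in $L^2(0,T)$, uniformly in $n$ and $l$, by its definition if $r=1$ and by \eqref{equ:K} if $r=0$. By \eqref{equ:diff}, the sequence $\{\bu_n\}$ converges in $\Z^r$ to some $\bu$.

\smallskip
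\underline{Case 2: $(r,d)=(0,3)$}. The same argument with the weight $K_{-1}$ shows that $\bu_n\to\bu$ in $\Z^{-1}$. We claim that the convergence also holds in $C([0,T];\bb{L}^2)$. Given $\epsilon>0$, choose $\bphi\in\X^1$ with $\norm{\bu_0-\bphi}{0}<\epsilon$. By \eqref{equ:E0},
\[
\norm{\bu_n(t)-\bphi}{0}^2\le e^{Ct}\norm{\bu_{0n}}{0}^2-2\inpro{\bu_n(t)}{\bphi}+\norm{\bphi}{0}^2 .
\]
The right-hand side converges, uniformly in $t$, to a continuous function whose value at $t=0$ is $\norm{\bu_0-\bphi}{0}^2<\epsilon^2$. Hence there is $\delta>0$ such that $\norm{\bu_n-\bu_l}{0}<2\epsilon$ on $[0,\delta]$ for all large $n$ and $l$. On $[\delta,T]$ the sequence is bounded in $\X^1$ by \eqref{equ:E1}, so there
\[
\norm{\bu_n-\bu_l}{0}^2\le\norm{\bu_n-\bu_l}{-1}\norm{\bu_n-\bu_l}{1}\to0\qquad\text{uniformly as }n,l\to\infty .
\]
This proves the claim. By Fatou's lemma, $\bu$ also lies in $L^2(0,T;\X^2)$ and inherits the bound \eqref{equ:bound} with $k=0$.

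\smallskip
In both cases $\bu_n\to\bu$ in $C([0,T];\bb{L}^2)\cap L^2(0,T;\X^1)$, and the sequence is bounded in $L^2(0,T;\X^2)$. By \eqref{equ:f} with $r=0$ and \eqref{equ:G} with $r=1$,
\[
\int_0^T\norm{N(\bu_n)-N(\bu)}{-2}\ds\lesssim\int_0^T\big(m_2^2\norm{\bu_n-\bu}{0}+m_2\norm{\bu_n-\bu}{1}\big)\ds\to0,
\]
where $m_2$ refers to the pair $(\bu_n,\bu)$. Thus $\bu$ is a weak solution with datum $\bu_0$.

\medskip
\noindent\underline{Proof of (iii)}:
Let $(r,d)\ne(0,3)$. Both solutions have $\Z^r$ norm at most $C(T,R)$, so $\norm{K_r}{L^2(0,T)}\le C(T,R)$ by the definition of $K_r$ and \eqref{equ:K}. Then \eqref{equ:diff} gives \eqref{equ:Lip}, and continuity follows.

Let $(r,d)=(0,3)$, and let $\bv_n$ be solutions whose data $\bv_{0n}$ tend to $\bu_0$ in $\bb{L}^2$. By Case~2 there are solutions $\bu_n$, with data $\bu_{0n}\in\X^2$, such that $\sup_t\norm{\bu_n(t)-\bv_n(t)}{0}\le1/n$. Then $\bu_{0n}\to\bu_0$ in $\bb{L}^2$. By Case~2 and uniqueness, $\bu_n\to\bu$ in $C([0,T];\bb{L}^2)$, and hence so does $\bv_n$. This completes the proof of Theorem~\ref{the:main}.\qed

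\begin{remark}
The H\"older continuity in \cite[Theorem 2.3]{ST} follows at once. For $r=2$ we have $\partial_t\bu\in L^2(0,T;\bb{L}^2)$, so $\bu\in C^{0,1/2}([0,T];\bb{L}^2)$. Since $\bu$ is bounded in $\bb{H}^2$, the second inequality in \eqref{equ:agmon} then gives $\bu\in C^{0,1/2-d/8}([0,T];\bb{L}^\infty)$.
\end{remark}

\section{Proof of Theorem \ref{the:sharp}}\label{sec:sharp}

We use concentrated scalar data, for which the equation is close to the porous medium equation $\partial_\tau U=\Delta(U^3)$. The idea is that a Lipschitz estimate would stop all flux through the nodal plane of an odd solution, which is incompatible with its decay. We work with \eqref{equ:abs}, and suppose that \eqref{equ:Lip} holds for the data in the statement. In this section, constants may depend on $T$, $R$ and the functions fixed below, but not on the parameters $\epsilon$, $\eta$ and $S$ unless indicated.

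\medskip
\noindent\underline{Rescaling}:
The function $h(y)=y_2y_3\,|y+(1,0,0)|^{-5}$ is harmonic in the half-space $P=\{y_1>0\}$ and belongs to $L^{12/11}(P)$. Fix $\Phi\in C_c^\infty(\bb{R}^3)$, odd in $y_1$, with $\norm{\Phi}{L^2}\le R$ and $\int_P\Phi h\ne0$. Fix also a unit vector $\bff{k}$. For small $\epsilon>0$, let $\bu$ be the solution with datum $\epsilon^{-3/2}\Phi(x/\epsilon)\bff{k}$.

The problem is invariant under $O(3)$ acting on $x$ and under $SO(3)$ acting on the values of $\bu$. By uniqueness, $\bu=p\bff{k}$ for a scalar function $p$ that is odd in $x_1$. Put
\[
U(\tau,y)=\epsilon^{3/2}p(\epsilon^5\tau,\epsilon y),\qquad y\in B:=\{|y|<1/\epsilon\},\quad 0\le\tau\le S,
\]
where $S>0$ is given and $\epsilon^5S\le T$. Then $U(0)=\Phi$ and
\begin{equation}\label{equ:U}
\partial_\tau U=\Delta(U^3)-\kappa\epsilon^2U^3+\epsilon\,Q_\epsilon(\Delta)U,
\end{equation}
where $Q_\epsilon$ is a quadratic polynomial whose coefficients stay bounded as $\epsilon\to0$.

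By \eqref{equ:pos}, $\inpro{Af(\bu)}{\bu}=\kappa\|p^2\|_{L^2}^2+\frac34\|\nabla(p^2)\|_{L^2}^2$. We apply \eqref{equ:E0} and the embedding $H^1(\Omega)\subset L^6(\Omega)$, and then rescale, to obtain
\begin{equation}\label{equ:Ubound}
\sup_{\tau\le S}\norm{U}{L^2(B)}^2+\int_0^S\big(\|\nabla(U^2)\|_{L^2(B)}^2+\norm{U}{L^{12}(B)}^4\big)\,\mathrm{d}\tau\le C .
\end{equation}

\medskip
\noindent\underline{Behaviour near the nodal plane}:
Write $(y_1,y_2)=(\rho\cos\theta,\rho\sin\theta)$. Apply \eqref{equ:Lip} to $\bu$ and its rotation about the $x_3$-axis, and let the angle tend to zero. This gives $\norm{\partial_\theta U(\tau)}{L^2(B)}\le C\norm{\partial_\theta\Phi}{L^2}\le C$. Since $U=0$ on $\{y_1=0\}$, we may use Hardy's inequality on quarter circles about the $y_3$-axis and on segments parallel to the $y_1$-axis. It yields
\[
\norm{\rho U/y_1}{L^2(B)}\le C,\qquad \|U^2/y_1\|_{L^2(B)}\le2\|\nabla(U^2)\|_{L^2(B)} .
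\]
By the Cauchy--Schwarz inequality and \eqref{equ:Ubound},
\begin{equation}\label{equ:flux}
\int_0^S\!\!\int_B\rho\,y_1^{-2}|U|^3\,\mathrm{d}y\,\mathrm{d}\tau\le CS^{1/2}.
\end{equation}

\medskip
\noindent\underline{A test function}:
Fix smooth functions $\zeta$ and $\chi$ with values in $[0,1]$. We require that $\zeta(y)=1$ for $|y|\le1$ and $\zeta(y)=0$ for $|y|\ge2$, and that $\chi=0$ on $[0,1/4]$ and $\chi=1$ on $[1/2,\infty)$. For $0<\eta<1$ put
\[
h_\eta(y)=h(y)\zeta(\eta y),\qquad \psi(y)=h_\eta(y)\,\chi(y_1^\eta)\in C_c^\infty(P).
\]
Then $|\psi|\le|h|$, and $\psi\to h$ pointwise in $P$ as $\eta\to0$. On $P$ we have $|h_\eta|\le\rho$ and $|\nabla h_\eta|\le C$. The function $\Delta h_\eta$ is supported where $1\le\eta|y|\le2$, and there $|\Delta h_\eta|\le C\eta^5\le C\eta/y_1$. For $i=1,2$, the $i$-th derivative of $y_1\mapsto\chi(y_1^\eta)$ is bounded by $C\eta y_1^{-i}$. Since $y_1\le\rho$, these bounds give
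\begin{equation}\label{equ:psi}
|\Delta\psi|\le C\eta\,\rho\,y_1^{-2}.
\end{equation}

\medskip
\noindent\underline{Conclusion}:
Let $\epsilon<\eta/2$, so that $\psi$ is supported in $B$. By \eqref{equ:Ubound} there is $\tau\le S$ with $\norm{U(\tau)}{L^{12}(B)}\le CS^{-1/4}$, and then $|\int_BU(\tau)\psi|\le CS^{-1/4}$. Test \eqref{equ:U} with $\psi$ and integrate over $(0,\tau)$, moving all derivatives onto $\psi$. We estimate the first term on the right by \eqref{equ:flux} and \eqref{equ:psi}, and the other two by \eqref{equ:Ubound}. The result is
\[
\Big|\int_P\Phi\psi\Big|\le CS^{-1/4}+C\eta S^{1/2}+C(\eta,S)\,\epsilon .
\]
Letting $\epsilon\to0$, then $\eta\to0$, and then $S\to\infty$, we find that $\int_P\Phi h=0$. This contradicts the choice of $\Phi$.\qed

\section{Appendix}

The following textbook results were used above. Here $\Omega\subset\bb{R}^d$ is a bounded Lipschitz domain and $d\le3$.

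\begin{theorem}[Elliptic regularity {\cite[Sections 2.2.2 and 2.5.1]{Gri}}]\label{the:ell}
Let $k\ge0$ be an integer, let $\partial\Omega$ be of class $C^{k+1,1}$, and let $\kappa>0$. Then $\kappa-\Delta$ is an isomorphism from $\{v\in H^{k+2}(\Omega):\partial_{\bn}v=0\}$ onto $H^k(\Omega)$.
\end{theorem}

\begin{theorem}[Sobolev and Agmon inequalities {\cite[Chapters 4 and 5]{AF}}]
The embeddings $H^1(\Omega)\subset L^6(\Omega)$ and $H^2(\Omega)\subset C(\overline\Omega)$ are continuous. Moreover,
\[
\norm{vw}{H^k}\lesssim\norm{v}{H^{\max(k,2)}}\norm{w}{H^k}\qquad\text{for }k=0,1,2,3,
\]
and
\begin{equation}\label{equ:agmon}
\norm{v}{L^\infty}^2\lesssim\norm{v}{H^1}\norm{v}{H^2},\qquad
\norm{v}{L^\infty}\lesssim\norm{v}{L^2}^{1-d/4}\norm{v}{H^2}^{d/4}.
\end{equation}
\end{theorem}

For $k=2,3$ the product estimate is the algebra property. For $k=0,1$ it follows from the two embeddings and H\"older's inequality. The last result is needed only in Section~\ref{sec:sharp}.

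\begin{theorem}[Hardy's inequality {\cite[Theorem 327]{HLP}}]
If $g\in H^1(0,\ell)$ and $g(0)=0$, then $\int_0^\ell s^{-2}g(s)^2\ds\le4\int_0^\ell g'(s)^2\ds$.
\end{theorem}

\end{document}
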